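\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\rk}{rk}

\title[Powers of Hereditary Graph Characters]{The Complexity of Powers of Hereditary Graph Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A family of graphs closed under induced subgraphs and disjoint unions
determines a character of the graph Hopf algebra, whose convolution powers
count colorings with every color class in the family. We prove that if the
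family contains the one-vertex graph and omits some graph, then the $q$-th
power is \#P-hard to compute for every algebraic number $q\neq0,1$, with the
single exception of proper $2$-colorings. This extends Linial's theorem on the
chromatic polynomial and answers questions of Goodall, Hermann, Kotek,
Makowsky and Noble. Special cases include $H$-free colorings, colorings with
bounded monochromatic components, and the inverses of all these characters.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$\Omega$-coloring} of a graph $G$ is a vertex coloring in which each
color class induces a member of a prescribed family $\Omega$. Such colorings
go back to Harary \cite{Harary}, and the number of them with $k$ available
colors is a polynomial $\chi_\Omega(G;k)$. We consider families that are
closed under induced subgraphs and disjoint unions. The edgeless graphs give
the chromatic polynomial, which Linial \cite{Linial} showed to be \#P-hard to
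evaluate everywhere except at $0$, $1$ and $2$.

Goodall, Hermann, Kotek, Makowsky and Noble \cite[\S1.4, \S2.2]{GHKMN} asked
which coloring polynomials obey a dichotomy of this kind, and whether some
general criterion implies one. They obtained complete answers for harmonious
colorings, convex colorings, and colorings whose classes are unions of cliques
of a fixed size. For $H$-free colorings and for colorings with bounded
monochromatic components, their results concern only nonnegative integer
points, and for $H$-free $2$-colorings they record only NP-hardness, which is
due to Achlioptas \cite{Ach}. The closest result that we know for arbitrary
$\Omega$ is Farrugia's theorem \cite{Far} on the NP-hardness of deciding
whether a coloring with a fixed number of colors exists.

In this paper, we settle the problem for all these families and all algebraic
points (Theorem~\ref{main}). Apart from two trivial families, evaluation is
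\#P-hard at every point other than $0$ and $1$, except for ordinary
$2$-colorings. The family may have infinitely many minimal forbidden
subgraphs, and need not even be decidable. Examples appear in
Section~\ref{examples}.

Our starting point is the treatment by Humpert and Martin \cite{HM} of
$\chi_\Omega(G;q)$ as a convolution power $\psi^q(G)$ of a character,
depending polynomially on the exponent. When $q$ is not a positive integer
there are no colorings to count, and so no apparent way to force two vertices
to have different colors. However, the factorizations
$\psi^q=\psi*\psi^{q-1}=\psi*\psi*\psi^{q-2}$ still separate the colors of two
given vertices from all the others. If $q$ is congruent to an integer $k$
modulo a prime~$p$, then the configurations that are impossible with $k$
colors receive weights divisible by~$p$. We amplify this observation into a
congruence, modulo any power of $p$, that recovers the chromatic polynomial
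at $q$ from values of $\psi^q$ (Theorem~\ref{congruence}).

The congruence requires that $\Omega$ have no repeated factor, in a sense
explained in Section~\ref{products}. A repeated factor turns out to be useful
for a different reason. Unless $\Omega$ consists of the bipartite graphs, it
lets us build a minimal forbidden graph whose copies can be glued together
without creating any others (Theorem~\ref{obstruction}). On the resulting
graphs, $\psi^q$ is an evaluation of the Tutte polynomial.

\section{Hereditary characters}

\subsection{Basic definitions}
Graphs are finite and simple unless they are called multigraphs. We write
$n(G)$, $e(G)$ and $c(G)$ for the numbers of vertices, edges and components,
$\rk(G)=n(G)-c(G)$ for the rank, $G|_T$ for the subgraph induced by $T$, and
$G\vee H$ for the join. Put $[k]=\{1,\dots,k\}$ and
$(x)_m=x(x-1)\cdots(x-m+1)$.

The graph Hopf algebra $\GG$ \cite{Schmitt,HM} has the isomorphism classes of
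graphs as a basis, with disjoint union as its product. A \emph{character} is
thus a graph invariant that is multiplicative over disjoint unions and equals
$1$ on the graph $K_0$ with no vertices. The characters form a group under
the convolution
$$(\phi*\phi')(G)=\sum_{T\subseteq V(G)}\phi(G|_T)\,\phi'(G|_{V(G)\sm T}).$$
The integer powers of $\phi$ are the values of a polynomial
\cite[Prop.~2.2]{HM}, namely
\begin{equation}\label{power}
\phi^x(G)=\sum_\pi (x)_{|\pi|}\prod_{X\in\pi}\phi(G|_X),
\end{equation}
where $\pi$ runs over the set partitions of $V(G)$. We use \eqref{power} to
define $\phi^q$ for arbitrary~$q$.

From now on, a \emph{family} is a class of graphs that contains $K_0$ and is
closed under isomorphism, induced subgraphs and disjoint unions. It is
\emph{nontrivial} if it contains $K_1$, and \emph{proper} if in addition it
omits some graph. The indicator function $\psi_\Omega$ of a family $\Omega$ is
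a character, which we call \emph{hereditary}, and
$$\chi_\Omega(G;x)=\psi_\Omega^x(G)\in\Zz[x].$$
For the family $\EE$ of edgeless graphs we write $\zeta=\psi_\EE$ and
$\chi(G;x)=\zeta^x(G)$.

\subsection{Some hard problems}
The algebraic number $q$ will always be fixed, and elements of $\Qq(q)$ are
represented by their rational coordinates in the basis of powers of~$q$.
Hardness refers to polynomial-time Turing reductions. We take as known that
the following problems are \#P-hard:
\begin{enumerate}
\item computing $\chi(G;k)$, for any fixed integer $k\geq3$ \cite{Linial};
\item counting the independent sets of a bipartite graph \cite{PB};
\item evaluating the Tutte polynomial $T_G(X,Y)$ of a multigraph at any fixed
algebraic point with $(X-1)(Y-1)\neq1$, other than $(1,1)$, $(-1,-1)$,
$(0,-1)$, $(-1,0)$, $(i,-i)$, $(-i,i)$, $(\omega,\omega^2)$ and
$(\omega^2,\omega)$, where $\omega=e^{2\pi i/3}$ \cite{JVW}.
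\end{enumerate}
A loop contributes a factor $Y$ in (3), so we may assume that there are none.
For a loopless multigraph $G$ and an integer $b\geq3$, let $\Theta_b(G;x)$ be
the polynomial whose value at each positive integer $x$ is
$$\Theta_b(G;x)=\sum_{g:V(G)\to[x]}\ \prod_{zz'\in E(G)}
\bigl(x^{b-2}-\delta_{g(z),g(z')}\bigr).$$

\begin{lem}\label{theta}
For every $b\geq3$ and every algebraic $q\neq0,1$, computing $\Theta_b(G;q)$
is \#P-hard.
\end{lem}

\begin{proof}
The $x$-th power of the character $G\mapsto Y^{e(G)}$ takes the value
$x^{c(G)}(Y-1)^{\rk(G)}T_G(1+x/(Y-1),Y)$; see \cite[Thm.~4.1]{HM}. Setting
$Y=1-x^{2-b}$ and then $x=q$, we obtain
$$\Theta_b(G;q)=q^{(b-2)e(G)+c(G)}\,(-q^{2-b})^{\rk(G)}\,
T_G(1-q^{b-1},\,1-q^{2-b}).$$
The prefactor is nonzero, and $(X-1)(Y-1)=q$ at this point. At the eight
exceptional points that product is $0$, $2$, $3$ or $4$. If $q\in\{2,3,4\}$,
then $0<Y<1$, so our point is never exceptional.
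\end{proof}

\subsection{Products of families and frames}\label{products}
Let $\bP=(P_1,\dots,P_r)$ be a sequence of families. A \emph{$\bP$-labeling}
of $G$ is a map $\sigma:V(G)\to[r]$ such that $G|_{\sigma^{-1}(i)}\in P_i$ for
all~$i$. This condition can be checked separately on the components of each
label class. The graphs that have a $\bP$-labeling form a family
$P_1\circ\cdots\circ P_r=\prod_iP_i$. The product is commutative and
associative, with identity $\{K_0\}$. A product of proper families is proper:
if $H\notin P$ and $H'\notin P'$, then the lexicographic product $H[H']$ is
not in $P\circ P'$.

A proper family is \emph{irreducible} if it is not a product of two nontrivial
families. A product of $d$ nontrivial families contains every graph on $d$
vertices. Hence each proper family has a longest factorization into nontrivial
families, and its factors are irreducible. A permutation $\theta$ of $[r]$ is
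\emph{admissible} for $\bP$ if $P_{\theta(i)}=P_i$ for all~$i$.

We need graphs whose labeling is unique up to admissible permutations. Their
existence belongs to the factorization theory of Mih\'ok \cite{Mihok}, Broere,
Bucko and Mih\'ok \cite{BBM}, and Farrugia and Richter \cite{FR}, which rests
on a construction of Ne\v set\v ril and R\"odl \cite{NR}. We claim no novelty
for the rest of this section, but we include proofs of the exact statements
that we use.

A \emph{transition matrix} from $\bR=(R_1,\dots,R_a)$ to
$\bS=(S_1,\dots,S_b)$ is a matrix of families $A_{ij}$ such that
$R_i\subseteq\prod_jA_{ij}$ and $\prod_iA_{ij}\subseteq S_j$ for all $i,j$.

\begin{lem}\label{transition}
If $\prod_iR_i\subseteq\prod_jS_j$, then there is a transition matrix from
$\bR$ to~$\bS$.
\end{lem}

\begin{proof}
For $n\geq2$, let $(G_n,\sigma)$ be the disjoint union of all $\bR$-labeled
graphs with at most $n$ vertices. An \emph{$m$-spread} is a graph obtained
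from $m$ disjoint copies of $G_n$ by adding edges, each of which joins
differently labeled vertices of different copies. Then $\sigma$ gives an
$\bR$-labeling of every spread. The disjoint union $G_n'$ of all $n$-spreads
is an $m$-spread for some~$m$.

By \cite{EH}, there is an $m$-uniform hypergraph with chromatic number greater
than $b^{n(G_n)}$ in which any two hyperedges share at most one vertex. Put a
copy of $G_n$ at each of its vertices, and add edges so that the copies on
each hyperedge induce $G_n'$. The result is a spread $\widehat G_n$, so it has
an $\bS$-labeling. Choose any such labeling $\tau_n$. On some hyperedge, all
the copies receive the same labeling $\tau_n':V(G_n)\to[b]$. Consequently,
using $\tau_n'$ on each copy gives an $\bS$-labeling of every $n$-spread.

Let $C^n_{ij}$ be the subgraph of $G_n$ induced by the vertices with
$\sigma=i$ and $\tau_n'=j$. Let $A^n_{ij}$ be the family of graphs whose
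components are isomorphic to induced subgraphs of $C^n_{ij}$. Pass to a
subsequence along which the membership of each graph in each $A^n_{ij}$ is
eventually constant, and let $A_{ij}$ be the limiting family.

A graph $F\in R_i$ has an $(A^n_{i1},\dots,A^n_{ib})$-labeling for all
large~$n$. One labeling occurs infinitely often, so $F\in\prod_jA_{ij}$. Next,
suppose that $F$ has an $(A_{1j},\dots,A_{aj})$-labeling. For large $n$, each
component of its $i$-th class embeds in $C^n_{ij}$. Using a separate copy of
$G_n$ for every component, we embed $F$ as an induced subgraph of the $j$-th
$\tau_n'$-class of an $n$-spread. Hence $F\in S_j$.
\end{proof}

\begin{lem}\label{permutation}
Let $\bP$ be a sequence of irreducible families. For every transition matrix
from $\bP$ to $\bP$, there is an admissible permutation $\theta$ such that
$A_{ij}$ is nontrivial exactly when $j=\theta(i)$.
\end{lem}

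\begin{proof}
Let $\bR=(R_1,\dots,R_d)$ be a longest factorization of $Q=\prod_iP_i$.
Consider a transition matrix between any two factorizations of $Q$ into
nontrivial families. Its entries have product $Q$, so at most $d$ of them are
nontrivial. Every row has a nontrivial entry. So does every column, since a
trivial column belonging to a factor $S$ would give $Q\circ S=Q$, contrary to
the choice of~$d$.

In particular, a transition matrix from a factorization of length $d$ to
itself is supported on a permutation $\theta$. The $i$-th factor is contained
in the $\theta(i)$-th, and following the cycles of $\theta$ shows that
$\theta$ is admissible. It remains to prove that $\bP$ has length~$d$.

A transition matrix from $\bR$ to $\bP$ has one nontrivial entry in each row,
and a transition matrix from $\bP$ to $\bR$ has one in each column. They give
partitions $\{J_i\}$ and $\{I_i\}$ of $[d]$ with
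$$\prod_{l\in J_i}R_l\ \subseteq\ P_i\ \subseteq\ \prod_{l\in I_i}R_l.$$
Apply Lemma~\ref{transition} to the outer inclusion for each $i$, and assemble
the results into a transition matrix from $\bR$ to $\bR$, with all other
entries trivial. Its admissible permutation maps each $J_i$ into $I_i$, and
therefore onto $I_i$. Thus both inclusions are equalities. Since $P_i$ is
irreducible, $|J_i|=1$ for all~$i$.
\end{proof}

For each irreducible $P_i$, fix a graph $H_i\notin P_i$ whose proper induced
subgraphs lie in $P_i$, and fix a vertex $\rho_i$ of $H_i$. Then
$n(H_i)\geq2$, and $n(H_i)\geq3$ unless $P_i=\EE$. To \emph{attach} a vertex
$z$ to a copy of $H_i-\rho_i$ is to add edges so that together they induce
$H_i$, with $z$ in the role of $\rho_i$. An \emph{$i$-blocker} in a labeled
graph is an induced copy of $H_i-\rho_i$ all of whose vertices have label~$i$.
A \emph{frame} is a $\bP$-labeled graph $(U,\sigma)$, with a chosen
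$i$-blocker for every $i$, whose only $\bP$-labelings are the maps
$\theta\sigma$ with $\theta$ admissible.

\begin{prop}\label{frame}
Every sequence of irreducible families has a frame.
\end{prop}

\begin{proof}
Use the construction of Lemma~\ref{transition} with $\bR=\bS=\bP$, taking $n$
large enough that $G_n$ contains a blocker for every label. We claim that for
some such $n$, every labeling of $\widehat G_n$ has the form $\theta\sigma$,
with $\theta$ admissible, on at least one copy of $G_n$. Otherwise, choose a
counterexample $\tau_n$ for each $n$, and apply Lemma~\ref{permutation} to the
limiting matrix. Since $C^n_{ij}$ is nonempty exactly when $K_1\in A^n_{ij}$,
we get $\tau_n'=\theta\sigma$ for some $n$, a contradiction.

Take three copies $U_1,U_2,U_3$ of this $\widehat G_n$, with subscripts read
modulo~$3$. Attach each vertex $z$ of $U_{t+1}$ to one $j$-blocker in each
copy of $G_n$ in $U_t$, for every $j\neq\sigma(z)$. The new edges join
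different labels, so $\sigma$ is still a labeling. Any labeling equals some
$\theta\sigma$ on a copy of $G_n$ in $U_1$. The blockers force it to equal
$\theta\sigma$ on all of $U_2$, hence on $U_3$, and hence on $U_1$.
\end{proof}

As in \cite{Ach,Far}, a frame can be used to restrict the labels of further
vertices. To give a new vertex $z$ the \emph{list} $L\subseteq[r]$ relative to
$U$, attach it to the chosen $i$-blocker for each $i\notin L$. In a labeling
that equals $\theta\sigma$ on $U$, the label of $z$ must lie in $\theta(L)$.
The added edges then join different labels, so they impose no other
restriction.

\section{A dichotomy for convolution powers}

In this section, we state the main theorem and divide its proof into three
cases. The shortest is treated here, and the other two in
Sections~\ref{distinct} and~\ref{repeated}.

\begin{thm}\label{main}
Let $\Omega$ be a proper family and let $q$ be an algebraic number. Then
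computing $\chi_\Omega(G;q)=\psi_\Omega^q(G)$ is \#P-hard, unless
$q\in\{0,1\}$, or $q=2$ and $\Omega=\EE$.
\end{thm}

The excluded cases are easily described. The value $\psi_\Omega^0(G)$ is zero
for $G\neq K_0$. Computing $\psi_\Omega^1$ is the membership problem for
$\Omega$. Finally, $\zeta^2(G)$ is $2^{c(G)}$ if $G$ is bipartite and $0$
otherwise. Thus the Difficult Point Dichotomy of \cite[\S1.4]{GHKMN} holds
over the algebraic numbers for every family that can be recognized in
polynomial time.

\begin{proof}
Write $\Omega=P_1\circ\cdots\circ P_r$ with each $P_i$ irreducible. If the
factors are distinct, apply Propositions~\ref{hard-distinct}
and~\ref{hard-two}. If two of them are equal and $\Omega\neq\EE\circ\EE$,
apply Proposition~\ref{hard-repeated}.

There remains the family $\Omega=\EE\circ\EE$ of bipartite graphs. Let $G$ be
bipartite, with $n$ vertices. A coloring of $G\vee K_1$ is an
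$\Omega$-coloring exactly when the vertices of $G$ that share the color of the
apex are independent. Writing $\xi_a(G)=a^{n(G)}$ as in \cite[\S5]{HM}, we get
$$\chi_\Omega(G\vee K_1;q)=q\,(\zeta*\xi_{q-1})(G)
=q\sum_{j=0}^n i_j\,(q-1)^{n-j},$$
where $i_j$ counts the independent sets of size $j$ in $G$.

Add $t$ pendant edges, or else $t$ pendant paths of length two, at every
vertex of $G$. The graph remains bipartite, and the last sum becomes
$$\sum_{j=0}^n i_j\,(q-1)^{n-j}\alpha^{tj}\beta^{t(n-j)},$$
where $(\alpha,\beta)=(q-1,q)$ for edges and $(\alpha,\beta)=(q(q-1),q^2-1)$
for paths. If $(q-1)/q$ is not a root of unity, use edges. Otherwise $q$ has
real part $1/2$, so $0<|q/(q+1)|<1$, and we use paths. In either case the
values for $t=0,\dots,n$ determine all the $i_j$ through an invertible
Vandermonde system, and we have solved problem~(2).
\end{proof}

\subsection{Some particular characters}\label{examples}

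\begin{exa}
Let $H$ be any graph with at least three vertices, and consider colorings
with no monochromatic induced copy of $H$. If $H$ is connected, then the
graphs without an induced $H$ form a proper family other than $\EE$. If it is
not, then we can replace $H$ and the input graph by their complements. Hence
the $H$-free coloring polynomial is \#P-hard at every algebraic $q\neq0,1$.
This includes the point $q=2$ and all the points that are not nonnegative
integers, which were left open in \cite[Table~2]{GHKMN}.
\end{exa}

\begin{exa}
The same conclusion holds for colorings whose monochromatic components have at
most $t$ vertices, where $t\geq2$; this completes another row of that table.
It also holds when the color classes must be forests, planar graphs or perfect
graphs, and for the degree-chromatic polynomials $P_m$ of \cite[\S3.1]{HM}
with $m\geq2$.
\end{exa}

\begin{exa}
The antipode formula of Humpert and Martin gives \cite[Prop.~3.2]{HM}
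$$\psi_\Omega^{-1}(G)=\sum_F(-1)^{n(G)-\rk(F)}a(G/F),$$
where $F$ runs over the flats of $G$ with $(V(G),F)\in\Omega$, and $a$ counts
acyclic orientations. By Theorem~\ref{main}, this sum is \#P-hard for every
proper family. For $\Omega=\EE$ we recover Linial's theorem that counting
acyclic orientations is \#P-hard.
\end{exa}

\section{Families with distinct factors}\label{distinct}

Throughout this section, $\Omega=P_1\circ\cdots\circ P_r$, where $r\geq1$ and
the $P_i$ are distinct irreducible families. We put $\bP=(P_1,\dots,P_r)$ and
$\psi=\psi_\Omega$. We first construct a substitute for an edge when the
number of colors is an integer.

\begin{lem}\label{separator}
For each integer $k\geq2$ there is a graph $D_k$, with two nonadjacent
\emph{terminals} $u,v$, whose $\Omega$-colorings with $k$ colors have the
following properties.
\begin{enumerate}
\item[(a)] The terminals always have different colors, and each choice of
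different colors for them extends in exactly $(k!)^r/(k(k-1))$ ways.
\item[(b)] The color class of either terminal has exactly one $\bP$-labeling.
In it, the terminal has label $1$ and none of its neighbors does.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the sequence of $kr$ families indexed by $[k]\times[r]$ whose
$(a,i)$-term is $P_i$. A labeling for this sequence is the same thing as an
$\Omega$-coloring together with a $\bP$-labeling of each color class. Take a
frame, and add vertices $u$ and $v$ with lists $\{(1,1)\}$ and $\{(2,1)\}$.

Since the $P_i$ are distinct, the admissible permutations are the maps
$(a,i)\mapsto(\theta_i(a),i)$, with each $\theta_i$ a permutation of $[k]$.
Every label occurs in the frame, so the $(k!)^r$ labelings of $D_k$ give
distinct colorings, and every $\Omega$-coloring arises from one of them. The
terminals have labels $(\theta_1(1),1)$ and $(\theta_1(2),1)$, and neither
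shares its label with a neighbor. Both assertions follow.
\end{proof}

\subsection{A congruence for convolution powers}
Let $q\neq0,1$ be algebraic, and let $f\in\Zz[x]$ be an irreducible polynomial
with $f(q)=0$. A nonconstant integer polynomial has roots modulo infinitely
many primes. Choose such a prime $p$ that does not divide $f(0)$, $f(1)$, the
leading coefficient or the discriminant of~$f$. Then $f$ has a simple root $k$
modulo $p$ with $2\leq k<p$. By Hensel's lemma, we can embed $\Qq(q)$ in the
$p$-adic field $\Qq_p$ in such a way that
$$q\in\Zz_p\qquad\text{and}\qquad q\equiv k\pmod p.$$
Fix these choices, and let $D=D_k$. For a graph $G$, orient the edges
arbitrarily, and let $G^{(t)}$ be obtained by replacing each edge with $t$
copies of $D$ that share only their terminals, with $u$ at the tail and $v$ at
the head.

\begin{thm}\label{congruence}
There is an element $\gamma\in\Zz[q]$, invertible in $\Zz_p$, such that for
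every graph $G$ and every $N\geq1$,
$$\chi(G;q)\equiv\sum_{t=N}^{2N-1}(-1)^{t-N}\binom{t-1}{N-1}\binom{2N-1}{t}
\,\gamma^{-te(G)}\,\psi^q(G^{(t)})\pmod{p^N}.$$
\end{thm}

\begin{proof}
Let $I=V(D)\sm\{u,v\}$. A \emph{one-color state} is a set $T\subseteq I$, and
a \emph{two-color state} is a pair $(T,T')$ of disjoint subsets of $I$. Their
\emph{weights} are the integer polynomials
\begin{align*}
w_T(x)&=\psi(D|_{T\cup\{u,v\}})\;\psi^{x-1}(D|_{I\sm T}),\\
w_{T,T'}(x)&=\psi(D|_{T\cup\{u\}})\;\psi(D|_{T'\cup\{v\}})\;
\psi^{x-2}(D|_{I\sm(T\cup T')}).
\end{align*}
For an integer $x\geq2$, each weight counts the $\Omega$-colorings of $D$ with
$x$ colors in which the terminals have given colors and the color classes
prescribed by the state.

\textit{Step 1: Expansion in states.}
A coloring of $G^{(t)}$ determines a partition $\pi$ of $V(G)$ and a state for
each copy of $D$. The state is a one-color state exactly when the terminals of
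the copy lie in the same block. For $X\in\pi$, let $Y_X$ be the subgraph
induced by $X$ and by the sets that the states assign to terminals in $X$. An
interior vertex that has neither of the colors of its own terminals belongs to
a monochromatic component inside its own copy. Since $\psi$ is a hereditary
character, it follows that
\begin{equation}\label{expansion}
\psi^x(G^{(t)})=\sum_\pi(x)_{|\pi|}\sum_{s}\ \prod_{D'}w_{s(D')}(x)
\prod_{X\in\pi}\psi(Y_X).
\end{equation}
Here $D'$ runs over the copies of $D$, and $s$ over the assignments of states
of the types dictated by $\pi$. Equation~\eqref{expansion} holds for all
integers $x\geq2$, so it is a polynomial identity and we may set $x=q$.

\textit{Step 2: Good and bad states.}
Call a state \emph{good} if its weight at $x=k$ is nonzero, and \emph{bad}
otherwise. The weight of a bad state at $x=q$ is divisible by~$p$. By
Lemma~\ref{separator}(a), all one-color states are bad. Let $\gamma$ be the
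sum of the weights of the good states at $x=q$. Then
$$\gamma\equiv\frac{(k!)^r}{k(k-1)}\pmod p,$$
and $\gamma$ is invertible because $k<p$.

\textit{Step 3: Removing improper partitions.}
Assume that $t\geq N$. If a block of $\pi$ contains both ends of an edge of
$G$, then all $t$ copies on that edge have bad states. The contribution of
$\pi$ to \eqref{expansion} therefore vanishes modulo~$p^N$.

Suppose instead that every block is independent. For $z\in V(G)$, let $Y_z$ be
the subgraph induced by $z$ and by the sets that the states assign to~$z$.
Each $Y_X$ is the disjoint union of the $Y_z$ with $z\in X$, so the inner sum
in \eqref{expansion} equals
$$Z(t)=\sum_s\ \prod_{D'}w_{s(D')}(q)\prod_{z\in V(G)}\psi(Y_z),$$
taken over all assignments of two-color states. This does not depend
on~$\pi$. Formula~\eqref{power}, applied to $\zeta$, now gives
\begin{equation}\label{factored}
\psi^q(G^{(t)})\equiv\chi(G;q)\,Z(t)\pmod{p^N}.
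\end{equation}

\textit{Step 4: Dependence on $t$.}
Modulo $p^N$, we may discard the terms of $Z(t)$ with $N$ or more bad states.
In each remaining term, every edge of $G$ carries at least one good state. Let
$z$ be a vertex that is not isolated in $G$, and let $Y_z'$ be the part of
$Y_z$ that consists of $z$ and the sets coming from bad states. The graph
$Y_z$ arises from $Y_z'$ by gluing on, at $z$, one or more color classes of
the kind described in Lemma~\ref{separator}(b). Each of them forces $z$ to
have label~$1$ and imposes no other condition. Thus
$$Y_z\in\Omega\iff Y_z'\text{ has a $\bP$-labeling in which $z$ has label }1.$$
This is also true when $z$ is isolated. In particular, $\prod_z\psi(Y_z)$
depends only on the bad states on each edge, and it equals $1$ if there are
none.

Group the terms according to the number $j_\varepsilon$ of bad states on each
edge $\varepsilon$, and put $|j|=\sum_\varepsilon j_\varepsilon$. Choosing the
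copies with bad states and summing over the good states, we find
$$Z(t)\equiv\gamma^{te(G)}Q(t)\pmod{p^N},\qquad
Q(t)=\sum_{|j|<N}a_j\prod_{\varepsilon\in E(G)}\binom{t}{j_\varepsilon},$$
where the coefficients $a_j\in\Zz_p$ do not depend on $t$, and $a_0=1$. So $Q$
is a polynomial of degree less than $N$ with $Q(0)=1$.

\textit{Step 5: Extrapolation.}
Lagrange interpolation at $N,\dots,2N-1$ gives
$$1=Q(0)=\sum_{t=N}^{2N-1}(-1)^{t-N}\binom{t-1}{N-1}\binom{2N-1}{t}\,Q(t).$$
The coefficients are integers, so no precision is lost when we multiply by
$\chi(G;q)$ and substitute \eqref{factored}. This proves the theorem.
\end{proof}

The coefficients $a_j$ depend on membership in $\Omega$ of arbitrarily large
graphs, but they never have to be computed. This is why no assumption of
decidability is needed.

\subsection{Applications to hardness}

\begin{prop}\label{hard-distinct}
Computing $\psi^q(G)$ is \#P-hard for every algebraic $q\notin\{0,1,2\}$.
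\end{prop}

\begin{proof}
The data $p$, $D$ and $\gamma$ are fixed. Hensel lifting gives $q$ modulo
$p^N$ in time polynomial in $N$, and the coordinates of an element of $\Zz[q]$
have denominators prime to~$p$. By Theorem~\ref{congruence}, an oracle for
$\psi^q$ therefore yields $\chi(G;q)$ modulo $p^N$ in time polynomial in $N$
and $n=n(G)$. If $q$ is an integer at least $3$, it suffices to take
$p^N>q^n$.

Suppose that $q$ is not a nonnegative integer. Following Linial, we use the
identity $\chi(G\vee K_m;q)=(q)_m\,\chi(G;q-m)$. Interpolation at
$q,q-1,\dots,q-n$ gives
$$n!\,(q)_n\,\chi(G;3)=\sum_{m=0}^n(-1)^m\binom nm(q-m)_{n-m}\,
\chi(G\vee K_m;q)\prod_{\substack{0\leq j\leq n\\ j\neq m}}(3-q+j),$$
and we can compute the right side modulo $p^N$. In $\Zz_p$, the element $q-j$
divides $f(j)$, which is a nonzero integer of size polynomial in $n$ for
$0\leq j<n$. Hence $n!\,(q)_n$ has $p$-adic valuation $O(n\log n)$. A suitable
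$N=O(n\log n)$ therefore determines $\chi(G;3)$ modulo $p^{2n}$. Since
$0\leq\chi(G;3)\leq3^n$, it determines $\chi(G;3)$ exactly.
\end{proof}

The chromatic polynomial is easy at $2$, so that point needs another
reduction.

\begin{prop}\label{hard-two}
If $\Omega\neq\EE$, then computing $\psi^2(G)$ is \#P-hard.
\end{prop}

\begin{proof}
The factors are distinct, so we may number them with $P_1\neq\EE$. Then
$h=n(H_1)\geq3$. Given a loopless multigraph $G$, form a graph $G'$ as
follows. Replace each edge $zz'$ with a copy of $H_1$ on new vertices
$a_1,\dots,a_h$, together with $h$ copies of $D_2$. The $j$-th copy has $a_j$
as one terminal. Its other terminal is $z$ for $j=1$, is $z'$ for $j=2$, and
is a new vertex for $j\geq3$.

Consider a $2$-coloring of $G'$ that is an $\Omega$-coloring on every copy of
$D_2$. By Lemma~\ref{separator}(b), a color class lies in $\Omega$ exactly
when its terminals induce a graph in $P_1$. This holds for both colors exactly
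when none of the chosen copies of $H_1$ is monochromatic. By
Lemma~\ref{separator}(a), the vertices $a_1,a_2$ have the colors opposite to
those of $z,z'$, and
$$\psi^2(G')=2^{(r-1)h\,e(G)}\,\Theta_h(G;2).$$
Now apply Lemma~\ref{theta}.
\end{proof}

\section{Families with a repeated factor}\label{repeated}

In this last section, $\Omega=P_1\circ\cdots\circ P_r$, where the $P_i$ are
irreducible, $P_1=P_2$, and $\Omega\neq\EE\circ\EE$. Thus either
$P_1\neq\EE$ or $r\geq3$. All labelings are $(P_1,\dots,P_r)$-labelings. In a
graph with designated terminals, call a labeling \emph{standard} if each
terminal has label $1$ and has no neighbor with label~$1$. The switches in the
following proof play a role similar to that of the signal senders of Burr,
Erd\H os and Lov\'asz \cite{BEL}.

\begin{thm}\label{obstruction}
There is a graph $B\notin\Omega$, with at least three vertices and with
nonadjacent terminals $u,v$, such that every proper induced subgraph of $B$
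has a standard labeling.
\end{thm}

\begin{proof}
Fix a frame $(U,\sigma)$. Lists are relative to $U$ unless we say otherwise,
and in Steps 1--4 we consider only labelings that extend $\sigma$.

\textit{Step 1: Switches.}
A \emph{switch} is a new copy of $U$ in which the vertices of $\sigma$-label
$1$ or $2$ have the list $\{1,2\}$, and those of $\sigma$-label $i\geq3$ have
the list $\{i\}$. It has exactly two labelings. It is \emph{off} when labeled
by $\sigma$, and \emph{on} when the labels $1$ and $2$ are exchanged. To
\emph{tie} a vertex to a switch, give it the list $\{j\}$ relative to that
copy of $U$, where $j\in\{1,2\}$. The vertex then has label $j$ when the
switch is off and label $3-j$ when it is on. Edges introduced by lists and
ties always join different labels.

\textit{Step 2: The core.}
Add vertices $u,v$ with list $\{1\}$, and two switches $s_u,s_v$. Attach $u$
to a new copy $T_u$ of $H_1-\rho_1$. Tie the vertices of $T_u$ to $s_u$ so
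that they have label $2$ when it is off. Do the same for $v$, and let $C$ be
the graph constructed so far, including~$U$.

Both switches must be off in a labeling of $C$. Hence $\sigma$ has exactly one
extension to $C$, which is standard and which we also call $\sigma$. The graph
$C-u$ has a second standard labeling $\sigma_u$, obtained by turning $s_u$ on.
Define $\sigma_v$ on $C-v$ in the same way.

\textit{Step 3: Triggers.}
Let $w_1,\dots,w_M$ be the vertices of $C$ other than $u,v$. We treat them in
order, enlarging the labeled graph as we go. If $\sigma(w_j)=i$, take a copy
of $H_i$ with $\rho_i$ identified with $w_j$, and add its other vertices one
at a time, each with label~$i$. There is a first vertex $z_j$ whose addition
would make the $i$-th class leave $P_i$. Let $W_j$ be the set of vertices of
this copy added before $z_j$, not including $w_j$. Keep $W_j$, with list
$\{i\}$, set $z_j$ aside, and discard the rest of the copy.

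After all the $w_j$ have been treated, restore each $z_j$ with its edges to
$W_j\cup\{w_j\}$. No labeling that extends $\sigma$ on $C$ can give $z_j$ the
label $\sigma(w_j)$. On the other hand, $W_j\cup\{z_j\}$ induces a proper
induced subgraph of $H_i$, which lies in $P_i$.

We control $z_j$ by a new switch $s_j$. If $i\in\{1,2\}$, tie $z_j$ to $s_j$
so that it has label $i$ when $s_j$ is on. If $i\geq3$, give $z_j$ the list
$\{1,i\}$ and attach it to a new copy of $H_1-\rho_1$, tied to $s_j$ so that
this copy has label $1$ when $s_j$ is on. In either case, turning $s_j$ on
forces $z_j$ to have label~$i$. When $s_j$ is off and $w_j$ has label $i$, we
can give $z_j$ a label that none of its neighbors has.

\textit{Step 4: Turning on at least one switch.}
Add switches $d_0,\dots,d_M$, using singleton lists to keep $d_0$ off and
$d_M$ on. For each $j\in[M]$ we add a \emph{gate} on new vertices, with the
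following properties. It has no labeling when
\begin{equation}\label{forbidden}
(d_{j-1},d_j,s_j)=(\text{off},\text{on},\text{off}).
\end{equation}
It has a labeling whenever $d_{j-1}$ and $d_j$ agree, and also when the three
switches are $(\text{off},\text{on},\text{on})$.

If $P_1\neq\EE$, divide a copy of $H_1$ into three nonempty parts. Tie the
parts to the three switches so that all of them have label $1$ in position
\eqref{forbidden}. In each of the other positions listed, both labels occur,
so both classes are proper induced subgraphs of $H_1$.

If $P_1=\EE$, then $r\geq3$. Take a copy of $H_3$, give two of its vertices
$y,y'$ the lists $\{1,2,3\}$ and $\{1,3\}$, and give the others the list
$\{3\}$. Add vertices $a,a'$ adjacent to $y$ and a vertex $a''$ adjacent
to~$y'$. Tie $a,a',a''$ to $d_{j-1},d_j,s_j$ so that their labels are $1,2,1$
in position \eqref{forbidden}. That position forces the whole copy of $H_3$ to
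have label~$3$. If $d_{j-1}$ and $d_j$ agree, then so do $a$ and $a'$, and $y$
can take the other label in $\{1,2\}$. If $s_j$ is on, then $y'$ can take the
label~$1$. In both cases the rest of the copy takes the label~$3$.

The gates cannot all be labeled if every $s_j$ is off. They can be labeled if
some $s_j$ is on: turn $d_l$ on exactly when $l\geq j$. Call the entire graph
$B_0$. By Step~3, the labeling $\sigma$ of $C$ does not extend to $B_0$. No
vertex outside $C$ is adjacent to a terminal.

\textit{Step 5: Deleting a vertex of the core.}
The restriction of $\sigma$ to $C-w_j$ extends to $B_0-w_j$. Indeed, turn
$s_j$ on and every other $s_l$ off, and label the remaining vertices as in
Steps 3 and~4. The set $W_j\cup\{z_j\}$ has no outside neighbor with its own
label, so it causes no violation.

Likewise, $\sigma_u$ extends to $B_0-u$. Turn on exactly those $s_j$ for which
$\sigma_u(w_j)\neq\sigma(w_j)$; there is at least one. For these $j$, the set
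$W_j\cup\{z_j\}$ again has no outside neighbor with its own label. The
relabeled vertices of $C$ lie in $T_u$ and $s_u$, and none of them now shares
its label with an adjacent vertex that was not relabeled. They therefore form
components that are valid in $\sigma_u$. All other components that meet $C$
are induced subgraphs of the valid components built in Step~3. The same
argument applies to $\sigma_v$. Thus $B_0-w$ has a standard labeling for every
$w\in V(C)$.

\textit{Step 6: Minimality.}
Let $B$ be a minimal induced subgraph of $B_0$ that contains $C$ and to which
$\sigma$ does not extend. Any labeling of $B$ would, after an admissible
permutation, agree with $\sigma$ on $U$ and hence on $C$. So $B\notin\Omega$.
If $w\in V(C)$, then $B-w$ has a standard labeling by Step~5. If
$w\in V(B)\sm V(C)$, then $\sigma$ extends to $B-w$ by minimality, and the
extension is standard because all neighbors of the terminals lie in~$C$.
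\end{proof}

\begin{prop}\label{hard-repeated}
Computing $\psi_\Omega^q(G)$ is \#P-hard for every algebraic $q\neq0,1$.
\end{prop}

\begin{proof}
Let $b=n(B)$. Given a loopless multigraph $G$, replace each edge with a copy
of $B$ whose terminals are its ends, obtaining a graph $G'$. Suppose that an
induced subgraph of $G'$ contains none of these copies in full. Its
intersection with each copy has a standard labeling. These labelings agree at
the terminals, and no edge at a terminal joins equal labels, so they combine
into a labeling of the whole subgraph.

Hence a coloring of $G'$ is an $\Omega$-coloring exactly when none of the
copies is monochromatic. It follows that $\psi_\Omega^x(G')=\Theta_b(G;x)$ for
all positive integers $x$, and therefore for $x=q$. Lemma~\ref{theta}
completes the proof.
\end{proof}

Closure under disjoint unions cannot simply be dropped from
Theorem~\ref{main}. For instance, if the color classes may have at most $t$
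vertices, then evaluation at each fixed positive integer is easy. We do not
know the full classification for hereditary classes whose indicator functions
are not characters.

\end{document}
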